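\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{mainthm}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\dCI}{\dot{\mathcal{C}}^\infty}
\newcommand{\CmI}{\mathcal{C}^{-\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ow}{O_{\mathrm{w}}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\Eres}{\mathcal{E}_{\mathrm{res}}}
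\newcommand{\Escri}{\mathcal{E}_{\scri}}
\newcommand{\gb}{g_{\mathrm{b}}}
\newcommand{\vlog}{\mathrm{v}}
\newcommand{\Mlog}{\mathrm{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\WF}{WF}

\title[Compound asymptotics of scalar waves]{A short proof of the compound
asymptotics of scalar waves on long-range asymptotically Minkowski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baskin, Vasy and Wunsch that forward
solutions of the wave equation on a non-trapping long-range Lorentzian
scattering manifold are jointly polyhomogeneous at null and timelike infinity.
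We keep their hypotheses and obtain their index sets. One energy inequality
near the light cone at infinity replaces the radial point estimates, the
variable order spaces, and the b- and semiclassical calculi. The only
microlocal input is H\"ormander's classical propagation theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the main theorem of Baskin, Vasy and
Wunsch \cite{BVW2}. It describes scalar waves on spacetimes that have a
compactification $M$ resembling the radial compactification of Minkowski space,
and whose metrics may contain a long-range term with a mass parameter $m$.
Light rays leave such a spacetime through a hypersurface $S_+=\{\rho=v=0\}$ of
the boundary $\{\rho=0\}$. This hypersurface encloses timelike infinity $C_+$.
Null infinity $\scri^+$ is parametrized by $y\in S_+$ and by
\begin{equation}\label{s}
s=v/\rho+m\log\rho .
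\end{equation}
In Minkowski space one may take $\rho=1/r$ near $S_+$, and $s$ is then twice
the retarded time. The hypotheses of the theorem are given in
Section~\ref{sec:geometry}, and its precise form in Section~\ref{sec:blowup}.

\begin{theorem}[Baskin--Vasy--Wunsch]\label{mainthm}
Let $(M,g)$ be a non-trapping long-range Lorentzian scattering manifold of
dimension $n$, and let $u\in\CmI(M)$ be a forward solution of
$\Box_gu=f\in\dCI(M)$. Then, jointly as $s\to\infty$ and $s\rho\to0$,
\[
u\sim\rho^{(n-2)/2}\sum_{(z,k)\in\Eres}\ \sum_{j=0}^\infty\ \sum_{l\le 2j}
a_{zkjl}(y)\,s^{-z}(\log s)^k(s\rho)^j(\log(s\rho))^l .
\]
When $m=0$, the terms with $l>0$ are absent.
\end{theorem}

The index set $\Eres$ is built from the resonances of a family of operators
$P(z)$ on $\pa M$; our $z$ is the $\imath\sigma$ of \cite{BVW2}. The terms with
$j=0$ give the late-time behavior of Friedlander's radiation field \cite{Fr}.

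The proof in \cite{BVW2} has four substantial ingredients. The first is a
radial point estimate with module regularity in the b-pseudodifferential
calculus. The second is the Fredholm theory of $P(z)$ on variable order
spaces, with semiclassical estimates, taken from \cite{BVW1,Va2}. The third is
the propagation of Lagrangian regularity from \cite{HaV}. The fourth is a
commutator calculus, at $\scri^+$, for products of radial vector fields and
modules with logarithmic coefficients. The later papers \cite{BM,BBG} adapt the
same plan to other equations, and \cite{HV2} develops the regularity theory for
a larger class of metrics by means of an edge-b calculus.

We use none of these ingredients, because of three observations.
\begin{enumerate}
\item A single local energy inequality, combined with ordinary propagation of
singularities away from $S_+$, gives both the conormality of $u$ and the high
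energy estimate for $P(z)$.
\item The expansion at $C_+$ is needed only in the sense of distributions, with
an arbitrary loss of derivatives. For this a one-sided estimate for $P(z)$
suffices. We need neither the adjoint problem nor any regularity of the
residues.
\item At $\scri^+$ the equation can be integrated directly, in the same way for
all $m$, and the bound $l\le2j$ can be read off.
\end{enumerate}

The framework remains that of \cite{BVW1,BVW2}. From there we take the
conjugated operator, the module, the logarithmic change of variables, the
Mellin iteration, and the idea of interpolating between regularity and decay.
Everything we need about them is proved below. The other devices also have a
history. Our energy inequality is a time-reversed form of the red-shift
estimate of Dafermos and Rodnianski \cite{DR}, with a bounded weight in the
spirit of Alinhac \cite{Al}; Warnick \cite{Wa} based a Fredholm theory on the
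red-shift. Obtaining estimates with a large parameter from an extra variable is
Agmon's trick \cite{Ag}. Expansions at null infinity are derived by repeated
integration in \cite{CL,HV1,KK}. Of these, the work of Hintz and Vasy
\cite{HV1} on small perturbations of Minkowski space is the closest to ours. In
the present setting no global time function is given, so we use energy
estimates only near the light cones at infinity.

\subsection{Notation}
The space $\dCI(M)$ consists of the smooth functions that vanish to infinite
order at $X=\pa M$, and $\CmI(M)$ is the space of tempered distributions. We
let $\NN=\{0,1,\dots\}$, $\ang{s}=(1+|s|^2)^{1/2}$ and $\Box=\dv\nabla$. We put
\[
t=-\log\rho
\]
and regard a collar neighborhood of $X$ as an end of the cylinder
$\RR_t\times X$. For a distribution $U$ there, the \emph{weak bound}
$U=\Ow(\rho^b)$ means that for some $C$ and $k$,
\[
|\ang{U,\psi}|\le Ce^{-bT}\norm{\psi}_{\mathcal C^k(\RR\times X)}
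\]
for all large $T$ and all test functions $\psi$ supported in $|t-T|<1$. Every
tempered distribution satisfies some weak bound.

\subsection{Sketch of proof}

\subsubsection*{Set-up}
The function $w=\rho^{-(n-2)/2}u$ solves a wave equation $Lw\in\dCI(M)$ whose
coefficients converge exponentially as $t\to\infty$. In
Section~\ref{sec:forward} we reduce to the case where $w$ vanishes near past
infinity.

\subsubsection*{Regularity}
Propagation of singularities bounds all derivatives of $w$ by a fixed power of
$\rho$ away from $S_+$. We then cut $w$ off to a thin neighborhood of $S_+$,
where the energy inequality bounds all derivatives tangent to $S_+$
(Section~\ref{sec:regularity}).

\subsubsection*{Semi-Fredholm estimates}
The same two steps apply to the limiting operator with $t$ made periodic.
Fourier series in $t$ turn the result into an estimate for $P(z)$
(Section~\ref{sec:fredholm}).

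\subsubsection*{Full asymptotics}
The Mellin transform gives an expansion at $C_+$ with no uniformity at
$\scri^+$. Integration gives an expansion at $\scri^+$ that is uniform at
$C_+$. The geometric mean of the two error bounds yields the joint expansion
(Section~\ref{sec:expansions}).

\section{Basics of propagation and analytic continuation}

We quote two classical theorems. For the first, see
\cite[Theorems 18.1.31, 26.1.1 and 26.1.4]{Ho}.

\begin{theorem}\label{thm:hormander}
Let $P$ be a second order differential operator with smooth coefficients and
real principal symbol, let $U$ be a distribution, and let
$r\in\RR\cup\{\infty\}$. If $PU$ is microlocally $H^{r-1}$ at a
non-characteristic covector, then $U$ is $H^{r+1}$ there. If $PU$ is $H^{r-1}$
along a segment of a null bicharacteristic and $U$ is $H^r$ at one of its
points, then $U$ is $H^r$ along the segment.
\end{theorem}

Here $r=\infty$ refers to the usual wave front set. The second theorem combines
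Geroch's criterion (\cite{Ge}, \cite[Corollary 14.54]{ON}) with uniqueness for
the Cauchy problem \cite[Theorem 3.2.11]{BGP}.

\begin{theorem}\label{thm:geroch}
In a time-oriented Lorentzian manifold, let $\Sigma$ be a smooth spacelike
hypersurface that is closed as a subset and that no causal curve meets twice.
If every inextendible null geodesic meets $\Sigma$, then $\Sigma$ is a Cauchy
hypersurface. In that case a smooth solution of $(\Box+q)U=0$, $q\in\CI$, that
vanishes near $\Sigma$ vanishes identically.
\end{theorem}

We also need a standard one-sided version of the analytic Fredholm theorem.

\begin{lemma}\label{lem:continuation}
Let $P(z):\cX\to\cY$ be a holomorphic family of bounded operators between
Hilbert spaces, defined on a connected open set $\Omega\subset\CC$, each with
closed range and finite-dimensional kernel. Let $h:\Omega\to\cY$ be
meromorphic. Suppose that, for $z$ in some nonempty open set, $P(z)$ is
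injective and $h(z)\in\ran P(z)$. Then $P(z)$ is injective off a discrete set,
and $P(z)a(z)=h(z)$ has a meromorphic solution on $\Omega$.
\end{lemma}

\begin{proof}
By connectedness, it is enough to find a disc $D$ about each $z_0\in\Omega$ on
which the lemma holds. Choose $D$ so that the block of $P(z)$ mapping
$(\ker P(z_0))^\perp$ to $\ran P(z_0)$ is invertible on $D$. Eliminating this
block reduces the equation to $E(z)c(z)=h'(z)$. Here $h'$ is meromorphic, and
$E(z):\ker P(z_0)\to(\ran P(z_0))^\perp$ is holomorphic and is injective
exactly when $P(z)$ is. Let $F$ be a left inverse of one injective $E(z_1)$.
The square matrix $FE(z)$ has a meromorphic inverse; put $c=(FE)^{-1}Fh'$. Then
$Ec-h'$ is meromorphic and vanishes on an open set, so it vanishes on $D$.
\end{proof}

\section{Long-range scattering geometry}\label{sec:geometry}

\subsection{The hypotheses}
The definitions in this subsection are those of \cite[Section 3]{BVW2}. Let $M$
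be a compact $n$-manifold with boundary $X$ and boundary defining function
$\rho$. Let $g$ be a metric of signature $(+,-,\dots,-)$ on $M^\circ$. We assume
that $\gb=\rho^2g$, written in terms of $d\rho/\rho$ and the differentials of
coordinates on $X$, is smooth and nondegenerate up to $\rho=0$. Setting
$\rho=0$ in its coefficients gives a translation-invariant metric $g_0$ on
$\RR_t\times X$.

\begin{definition}
The metric $g$ is a \emph{long-range Lorentzian scattering metric} if there are
$v\in\CI(M)$ and $m\in\RR$ with the following properties. On $X$, the functions
$\gb(\rho\pa_\rho,\rho\pa_\rho)$ and $v$ have the same sign. Near
$S=\{\rho=v=0\}$,
\begin{equation}\label{metric}
\gb=(v-m\rho)\frac{d\rho^2}{\rho^2}-\frac{d\rho}{\rho}\otimes\vartheta
-\vartheta\otimes\frac{d\rho}{\rho}-\tilde g .
\end{equation}
Here $\vartheta=\frac12dv+O(v)+O(\rho)$ is a smooth one-form on $M$, and
$\tilde g$ is a smooth symmetric tensor on $M$ that is positive definite on the
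annihilator of $d\rho$ and $dv$.
\end{definition}

\begin{definition}
The metric is \emph{non-trapping} if $S=S_+\sqcup S_-$ and
$X\cap\{v>0\}=C_+\sqcup C_-$, where each piece is a union of components and
$\pa C_\pm=S_\pm$, and if the projection of every null bicharacteristic tends
to $S_-$ at one end and to $S_+$ at the other. We write $C_0=X\cap\{v<0\}$.
\end{definition}

Bicharacteristics over $X$ are included here. Since $g$ and $\gb$ are
conformal, the condition applies to the maximal null geodesics of
$(M^\circ,g)$, and to the projections to $X$ of those of $(\RR\times X,g_0)$.
As in \cite{BVW2}, the radial points of the flow are necessarily excepted; they
correspond to the lines $\RR\times\{y\}$ with $y\in S$.

\begin{definition}
A solution $u$ is \emph{forward} if it is smooth in a neighborhood of
$\overline{C_-}$ in $M$ and vanishes to infinite order on $\overline{C_-}$.
\end{definition}

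\subsection{The conjugated operator}
Since \eqref{metric} is nondegenerate, $v|_X$ vanishes simply on $S$. We choose
the collar so that a neighborhood of $S$ is a product with coordinates
$(\rho,v,y)$, $y\in S$. After modifying $v$ away from $S$, we may assume that
it is independent of $\rho$ in the collar. The symbol $\pa_y$ stands for any of
a finite family of vector fields spanning $TS$.

Near $S$, let $\cI\subset\CI(M)$ be the ideal generated by $\rho$ and $v$. Let
$\cM^k$ be the $\CI(M)$-span of the products of at most $k$ of the vector
fields
\begin{equation}\label{generators}
\rho\pa_\rho,\quad v\pa_v,\quad\rho\pa_v,\quad\pa_y .
\end{equation}
These span the Lie algebra of vector fields tangent to $X$ and to $S$, so
$[\cM^j,\cM^k]\subset\cM^{j+k-1}$. Put
\[
w=\rho^{-(n-2)/2}u,\qquad L=\rho^{-(n+2)/2}\,\Box_g\,\rho^{(n-2)/2},
\]
so that $Lw\in\dCI(M)$. From now on $\dv$, $\nabla$ and the dual metric $G$
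refer to $\gb$. With $\omega=\rho^{-(n-2)/2}$ we have
\[
L=\omega^{-1}\dv\,\omega^2\nabla\,\omega^{-1}
=\Box_{\gb}-\omega^{-1}(\Box_{\gb}\omega),
\]
and the last term is a function in $\CI(M)$.

\begin{lemma}\label{lem:form}
Near $S$, in the coordinates $(t,v,y)$,
\begin{equation}\label{gradv}
\nabla v\equiv2\pa_t \mod\cI,\qquad G(dv,dv)\equiv-4(v-m\rho)\mod\cI^2 .
\end{equation}
Moreover $L=L_0+Q$, where $Q\in\cM^2$ and
\begin{equation}\label{Lzero}
L_0=-4\pa_vR,\qquad R=\rho\pa_\rho+(v-m\rho)\pa_v .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{metric}, the one-form $\beta=\frac12dv-\gb(\pa_t,\cdot)$ has
components in $\cI$, and $-\beta(\pa_t)=\gb(\pa_t,\pa_t)\equiv v-m\rho$ modulo
$\cI^2$. Raising the index gives $\nabla v=2\pa_t+2\beta^\sharp$, and squaring
this gives \eqref{gradv}. Now write $\Box_{\gb}$ in divergence form. The terms
without $\pa_v$ lie in $\cM^2$. In the others we use \eqref{gradv} and the
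inclusions $\cI\pa_v\subset\cM^1$ and $\pa_t(\CI(M))\subset\cI$. Modulo
$\cM^2$, what remains is $4\pa_v\pa_t-4\pa_v(v-m\rho)\pa_v=L_0$.
\end{proof}

\subsection{Resonances and index sets}
The \emph{normal operator} $N$ on $\RR\times X$ is obtained by setting $\rho=0$
in the coefficients of $L$, written in terms of $\pa_t$. Let
$N(z)=\rho^{-z}N\rho^z$, and let $P(z)$ be the operator on $X$ given by the
action of $N(z)$ on functions independent of $t$. By Lemma~\ref{lem:form},
near $S$,
\begin{equation}\label{Nz}
N(z)=4\pa_v(\pa_t-v\pa_v-z)+Q_0(v,y;\,\pa_t-z,\,v\pa_v,\,\pa_y),
\end{equation}
where $Q_0$ is a polynomial of degree two with coefficients smooth in $(v,y)$.

For $z_0\in\CC$, consider the finite sums $a(z)=\sum_{j\ge1}(z-z_0)^{-j}a_j$
such that the $a_j$ are distributions on $X$ vanishing near $\overline{C_-}$
and $P(z)a(z)$ is holomorphic. Let $d(z_0)$ be the supremum of their pole
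orders. The \emph{resonances} are the points where $d>0$. Fix any $\varsigma$
with $w=\Ow(\rho^{-\varsigma})$, and set
\[
\Eres^0=\Big\{(z,k)\in\CC\times\NN:\
k<\sum_{j\in\NN,\ \Re z-j\ge-\varsigma}d(z-j)\Big\}.
\]
For $m=0$, let $\Eres=\Eres^0$ and $\Escri=\NN\times\{0\}$. For $m\ne0$, let
\begin{align*}
\Eres&=\{(z+j,k+l):(z,k)\in\Eres^0,\ j,l\in\NN,\ l\le j\},\\
\Escri&=\{(j,l)\in\NN^2:l\le2j\}.
\end{align*}

\begin{remark}
The index sets of \cite{BVW2} are given by the same formulas, since an extended
union adds pole orders, except that $d$ is replaced by the pole order of
$P(z)^{-1}$ on certain Sobolev spaces of variable order. That order can be
taken to be an arbitrarily negative constant outside any neighborhood of
$\overline{C_-}$. The $a_j$ above then lie in the domain, and $a=P^{-1}(Pa)$
shows that $d$ is at most the pole order of $P^{-1}$. Thus our index sets are
contained in those of \cite{BVW2}. The inverse $P(z)^{-1}$ plays no role in our
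proof.
\end{remark}

\section{Null geodesics over $C_0$ and forward solutions}\label{sec:forward}

For small $\delta>0$, let $\Gamma_\pm\subset C_0$ be the collar
$\{-\delta\le v<0\}$ of $S_\pm$. By \eqref{gradv}, $dv$ is timelike for $g_0$
over $\Gamma_\pm$. Part (1) of the next lemma is due to Vasy
\cite[Proposition 5.3]{Va1}, and we prove it as in \cite{Zw}.

\begin{lemma}\label{lem:unique}
Let $\delta$ be small and $z\in\CC$.
\begin{enumerate}
\item If $a\in\CI(\overline{\Gamma_-})$ vanishes to infinite order at $S_-$ and
$P(z)a=0$, then $a=0$.
\item If a distribution $a$ on $C_0$ vanishes near $S_-$ and $P(z)a=0$, then
$a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Substitute $v=-r^2$ in \eqref{Nz}. This gives
\[
P(z)=\pa_r^2+(1+2z)r^{-1}\pa_r+Q_0(-r^2,y;\,-z,\,\tfrac12r\pa_r,\,\pa_y).
\]
At $S$ the covectors $dy$ are orthogonal to the null covector $dv$, so $G$ is
negative definite on their span. Hence, apart from the term $r^{-1}\pa_r$, the
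operator is smooth and strictly hyperbolic with respect to $r$ on
$[0,\sqrt\delta]\times S_-$. Its standard energy
$E(r)\simeq\int(|\pa_ra|^2+|\pa_ya|^2+|a|^2)\,dy$ therefore satisfies
$E'\le CE/r$. Thus $r^{-C}E$ is non-increasing. It tends to $0$ as $r\to0$, so
$E=0$.

(2) Let $\gamma$ be a maximal null geodesic of $g_0$ that meets
$\RR\times C_0$. The quantity $c=g_0(\dot\gamma,\pa_t)$ is constant, and
$\dot v=2c$ wherever $v=0$, by \eqref{gradv}. If $c=0$ at such a point, then
the null vectors $\dot\gamma$ and $\pa_t$ are parallel, and $\gamma$ is a
generator of the null hypersurface $\RR\times S$, which is not the case. So $v$
vanishes at most once along $\gamma$. By non-trapping, the part of $\gamma$
over $C_0$ runs from $S_-$ to $S_+$.

Call a nonzero null vector over $C_0$ future-directed if its geodesic heads for
$S_+$. Since $v$ is monotone along causal curves over $\Gamma_\pm$, this
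property and its negation are both open. Over $\Gamma_-$ it selects one half of
the null cone. Every component of $C_0$ meets $\Gamma_-$, so by continuity it
does so everywhere, and $\RR\times C_0$ is time-oriented.

Let $\Sigma=\RR\times(\Gamma_-\cap\{v=-\delta\})$, with $\delta$ so small that
$a=0$ near $\Gamma_-$. Every inextendible null geodesic of $\RR\times C_0$
meets $\Sigma$. A future-directed causal curve can cross $\Sigma$ only out of
$\RR\times\Gamma_-$, hence at most once. The solution $\rho^za$ of $NU=0$ is
therefore smooth by Theorem~\ref{thm:hormander}, and zero by
Theorem~\ref{thm:geroch}.
\end{proof}

Now let $u$ be as in Theorem~\ref{mainthm}. Every null geodesic in $M^\circ$
enters the neighborhood of $S_-$ where $u$ is smooth, so $u\in\CI(M^\circ)$ by
Theorem~\ref{thm:hormander}. Near $\overline{C_-}$ we have a Taylor series
$u\sim\sum\rho^ju_j$. The first $u_j$ that is nonzero on $\Gamma_-$ would solve
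$P(j-\frac{n-2}2)u_j=0$ there, contrary to Lemma~\ref{lem:unique}(1). So $u$
vanishes to infinite order on a neighborhood of $\overline{C_-}$ in $X$.

Multiplying by a cutoff, which changes $w$ only by an element of $\dCI(M)$, we
may therefore assume from now on that
\begin{equation}\label{support}
\supp w\subset\{\rho\le\rho_0\}\times Y',\qquad
Y'\Subset Y\Subset X\setminus\overline{C_-},
\end{equation}
where $\rho_0$ is small and $Y$ is open. By non-trapping, every null geodesic
of $g_0$ through a point not over $S_+$ leaves $\RR\times\overline Y$.

\section{Boundary regularity and module regularity}\label{sec:regularity}

Away from $S_+$ we need only propagation of singularities, uniformly for the
translates of $w$. This uniformity is well known. We derive it from
Theorem~\ref{thm:hormander} by placing the translates side by side.

\begin{proposition}\label{prop:away}
Outside any neighborhood of $S_+$, all derivatives of $w$ on $\RR\times X$ are
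$O(\rho^{-\varsigma})$.
\end{proposition}

\begin{proof}
Extend $L$ to $\RR\times X$ by gluing it to $N$ away from $\supp w$. Let $L_T$
be its translate by $T$, and let $w_T=e^{-\varsigma T}w(t+T,\cdot)$. On compact
sets, for $T\ge0$, the $w_T$ are bounded distributions of fixed order, the
$L_Tw_T$ are bounded in $\CI$, and the coefficients of $L_T-N$ are $O(e^{-T})$
in $\CI$. Let $\chi$ be a cutoff in a coordinate chart disjoint from
$\RR\times S_+$. We must show that the Fourier transform of $\chi w_T$ decays
rapidly, uniformly in $T$.

If not, there are $r$, $T_j$ and $\zeta_j$ with
$|\widehat{\chi w_{T_j}}(\zeta_j)|\ge j\ang{\zeta_j}^{-r}$. Then
$|\zeta_j|\to\infty$, and $T_j\to\infty$ because $w$ is smooth. Passing to a
subsequence, we may assume $|\zeta_j|\ge4^j$ and $T_j\ge j^2$. Choose real
$\varphi,\tilde\varphi\in\CI_c((1,2))$ with $\int\varphi^2=1$ and
$\tilde\varphi\varphi=\varphi$. On $\RR_\theta\times\RR\times X$ put
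\[
W=\sum_{j\ge j_0}\varphi(2^j\theta)\,w_{T_j},\qquad
\mathbf L=N+\sum_j\tilde\varphi(2^j\theta)(L_{T_j}-N).
\]
The operator $\mathbf L$ has smooth coefficients, since $T_j\ge j^2$. As
$\mathbf LW$ is a bounded function of $\theta$ with values in $\CI$, its wave
front set contains only multiples of $d\theta$. Through any other
characteristic covector over $\{0\}\times\supp\chi$, the bicharacteristic of
$\mathbf L$ stays in $\theta=0$ and follows a null geodesic of $g_0$, so it
leaves $\supp W$. By Theorem~\ref{thm:hormander}, $\WF(\chi W)$ contains only
multiples of $d\theta$ over $\theta=0$.

Wave front sets are closed, so if $j_0$ is large then
$\widehat{\chi W}(\eta,\zeta)$ decays rapidly on the cone $|\eta|\le|\zeta|$,
where $\eta$ is dual to $\theta$. By Plancherel's formula in $\theta$,
\[
\widehat{\chi w_{T_j}}(\zeta_j)=\frac1{2\pi}\int\hat\varphi(-2^{-j}\eta)\,
\widehat{\chi W}(\eta,\zeta_j)\,d\eta .
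\]
The region $|\eta|\le|\zeta_j|$ contributes $O(|\zeta_j|^{-\infty})$. So does
its complement, because there $2^{-j}|\eta|\ge|\eta|^{1/2}$ and
$\widehat{\chi W}$ is polynomially bounded. This is a contradiction.
\end{proof}

We turn to the energy inequality. Let $\Omega_\ep$ be the neighborhood
$\{\rho<\ep,\ |v|<\ep\}$ of $S_+$ in $M$. Write
$|\phi|_\cM^2=|\phi|^2+\sum|Z\phi|^2$, with $Z$ running over
\eqref{generators}. Let $\norm\cdot$ be the $L^2$ norm for the volume of $\gb$,
and let $\norm\phi_\cM$ be the $L^2$ norm of $|\phi|_\cM$. Finally, put
$\TT=\RR/2\pi\ZZ$.

\begin{lemma}\label{lem:energy}
There is $\kappa_0\ge1$ with the following property. For all $\kappa\in\CC$
with $\Re\kappa\ge\kappa_0$ and all $K\ge1$, there is $\ep>0$ such that, if a
vector-valued $\phi\in\CI(M^\circ)$ vanishes outside a compact subset of
$\Omega_\ep$ and
\begin{equation}\label{hyp}
|L\phi+4\kappa\pa_v\phi|\le|\pa_v\phi|+K|\phi|_\cM+F,\qquad F\in L^2,
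\end{equation}
then
\[
\norm{\pa_v\phi}+K\norm\phi_\cM\le\norm F .
\]
The same holds for $N$ on $\TT\times X$, for smooth $\phi$ supported in the
neighborhood $|v|<\ep$ of $\TT\times S_+$, with $\rho\pa_v$ omitted from
$|\phi|_\cM$.
\end{lemma}

No growth condition is imposed on $\phi$ as $\rho\to0$. The essential point is
that $\kappa_0$ does not depend on $K$.

\begin{proof}
By \eqref{gradv}, if $\lambda$ is a large constant then $\ft=t+\lambda v$ has
timelike gradient $V$ near $S_+$, and $1\le Vv\le3$ there. Consider the energy
current
\[
\Theta=\Re\big(\overline{V\phi}\,\nabla\phi\big)
-\tfrac12\big(G(d\phi,d\bar\phi)-|\phi|^2\big)V,
\]
summed over the components of $\phi$. Since $V$ is timelike, $\Theta\ft\ge0$.
Below, $c$ and $C$ denote positive constants that depend only on $g$.

At a point of $S_+$, choose an orthonormal frame in which $V$ is a positive
multiple of $e_0$ and the null vector $\nabla v$ is a positive multiple of
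$e_0+e_1$. Then $\Theta v$ is a positive multiple of
\[
|(e_0+e_1)\phi|^2+\sum_{i\ge2}|e_i\phi|^2+|\phi|^2 ,
\]
and the vectors appearing here span $\ker dv$. The coefficients of the
quadratic form $\Theta v$ are smooth on $M$, so on $\Omega_\ep$ we have
\[
\Theta v\ge c|\phi|_\cM^2-C\ep|\pa_v\phi|^2 .
\]
Next, we have
\begin{align*}
\dv\Theta&=\Re(\overline{V\phi}\,L\phi)+O(|\pa_v\phi|^2+|\phi|^2_\cM),\\
V\phi&=(Vv)\,\pa_v\phi+O(|\phi|_\cM).
\end{align*}
Together with \eqref{hyp} and the Cauchy--Schwarz inequality, these give
\[
e^{v/\ep}\dv(e^{-v/\ep}\Theta)\le(C-4\Re\kappa)|\pa_v\phi|^2
+(C_{\kappa,K}-c/\ep)|\phi|^2_\cM+F^2 .
\]
Choose first $\kappa_0$ and then $\ep$ so that the right side is at most
$F^2-20(|\pa_v\phi|^2+K^2|\phi|_\cM^2)$.

The set $\supp\phi\cap\{\ft\le T\}$ is compact in $M^\circ$, and
$\Theta\ft\ge0$. So the integral of $\dv(e^{-v/\ep}\Theta)$ over $\{\ft\le T\}$
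is nonnegative. Since $e^{-1}\le e^{-v/\ep}\le e$ and $e^2<10$, letting
$T\to\infty$ gives
$\norm{\pa_v\phi}^2+K^2\norm\phi_\cM^2\le\frac12\norm F^2$, which proves the
claim. On $\TT\times X$ the vector field $V$ is still well defined, and the
divergence integrates to zero.
\end{proof}

\begin{proposition}\label{prop:module}
There is $\kappa\ge1$ such that $Dw=O(\rho^{-\kappa})$ near $S_+$ for every $k$
and every $D\in\cM^k$.
\end{proposition}

\begin{proof}
Let $\kappa=\max(\kappa_0,\varsigma+1)$ and fix $k$. We use the generators
\[
Z_1=\rho\pa_v,\qquad Z_2=\rho\pa_\rho+v\pa_v,\qquad
Z_3=\delta\rho\pa_\rho,\qquad\pa_y,
\]
with $\delta>0$ to be chosen. The operator $L_0=-4\pa_v(Z_2-mZ_1)$ commutes
with $Z_1$ and $\pa_y$, while
\[
L_0Z_2=(Z_2+1)L_0,\qquad L_0Z_3=Z_3L_0-4m\delta\,\pa_vZ_1 .
\]
For a word $Z^\alpha$ of length at most $k$ in the generators, let
$\tilde Z^\alpha$ be the same word with $Z_2$ replaced by $Z_2+1$. Then
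$\tilde Z^\alpha\pa_v=\pa_vZ^\alpha$, and hence
\[
LZ^\alpha=\tilde Z^\alpha L-4m\delta\,\pa_v\sum_\beta Z^\beta
+(QZ^\alpha-\tilde Z^\alpha Q).
\]
The sum runs over the words obtained from $Z^\alpha$ by changing one $Z_3$ to
$Z_1$, and the last term lies in $\cM^{k+1}$. Also
$\rho^\kappa L\rho^{-\kappa}\equiv L+4\kappa\pa_v$ modulo $\cM^1$. So, once
$\delta$ is fixed small enough, the vector
$\Phi=(\rho^\kappa Z^\alpha w)_{|\alpha|\le k}$ satisfies \eqref{hyp} near
$S_+$, for some $K$ and some $F=O(\rho^\infty)$.

Take $\ep$ from Lemma~\ref{lem:energy}, and a cutoff
$\chi\in\CI_c(\Omega_\ep)$ with $0\le\chi\le1$ that equals $1$ near $S_+$. Then
$\chi\Phi$ satisfies \eqref{hyp} with the same $K$. Indeed, the terms in which
$\chi$ is differentiated are $O(\rho)$ by Proposition~\ref{prop:away}, so they
can be included in $F$. The lemma and Proposition~\ref{prop:away} show that
$\Phi$ and $\pa_v\Phi$ are in $L^2$ on a neighborhood of $S_+$ that does not
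depend on $k$. Since $k$ is arbitrary, Sobolev embedding in $(t,y)$ and then in
$v$ finishes the proof.
\end{proof}

\section{Semi-Fredholm properties}\label{sec:fredholm}

In this section $\norm\cdot_r$ denotes the $H^r$ norm on a closed manifold, and
$Y$ is as in \eqref{support}.

\begin{proposition}\label{prop:fredholm}
Let $\alpha<\beta$, and let $k\ge1$ be an integer with $2k\ge\beta+\kappa_0$.
For $\alpha\le\Re z\le\beta$ and $a\in\CI_c(Y)$,
\begin{equation}\label{Pest}
\norm a_{1-2k}\le C\ang z^{2k}\big(\norm{P(z)a}_{-2k}+\norm a_{-2k}\big).
\end{equation}
When $|\Im z|$ is large, the term $\norm a_{-2k}$ can be omitted.
\end{proposition}

\begin{proof}
Let $\Delta\ge0$ be the Laplacian of a metric on $X$ that is a product
$dv^2+h(y,dy)$ near $S_+$. Define the Sobolev norms on $\TT\times X$ by means
of $\Lambda=1-\pa_t^2+\Delta$. We first prove, for each fixed $z$ in the strip
and all $U\in\CI_c(\TT\times Y)$, that
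\begin{equation}\label{Nest}
\norm U_{1-2k}\le C\,[U],\qquad\text{where }
[U]=\norm{N(z)U}_{-2k}+\norm U_{-2k}.
\end{equation}
Put $\phi=\Lambda^{-k}U$, so that the left side is $\norm\phi_1$.

By Theorem~\ref{thm:hormander}, any distribution $U$ supported in
$\TT\times\overline Y$ with $[U]<\infty$ is locally in $H^{1-2k}$ off
$\TT\times S_+$. By elliptic regularity, $\Lambda^{-k}U$ is locally in $H^1$
there. The closed graph theorem thus gives
\begin{equation}\label{offS}
\norm{\psi\phi}_1\le C_\psi[U]\qquad
\text{if $\psi\in\CI(X)$ vanishes near $S_+$.}
\end{equation}

Now let $\kappa=2k-z$, extend $\pa_v$ from a neighborhood of $S_+$ to a vector
field on $X$, and set
\[
D=N(z)\Lambda^k-\Lambda^k(N+4\kappa\pa_v).
\]
This is a differential operator of order $2k+1$. By \eqref{Nz} and the identity
$[-4v\pa_v^2,\pa_v^{2k}]=8k\,\pa_v^{2k+1}$, its coefficient of $\pa_v^{2k+1}$
on $\TT\times S_+$ is $(-1)^k(8k-4z-4\kappa)=0$. So near $\TT\times S_+$ it is
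a sum of operators of order $2k$ composed on the right with $1$, $\pa_t$,
$v\pa_v$ or $\pa_y$. Hence there is $K$ such that
$\norm{\Lambda^{-k}D\phi'}\le K\norm{\phi'}_\cM$ for all $\phi'$ supported near
$\TT\times S_+$.

Take $\ep$ from Lemma~\ref{lem:energy} for $\kappa$ and $K+1$. Let
$0\le\chi\le1$ be a cutoff to $|v|<\ep$ that equals $1$ near $S_+$. We have
\[
(N+4\kappa\pa_v)\phi=\Lambda^{-k}N(z)U-\Lambda^{-k}D\chi\phi
-\Lambda^{-k}D(1-\chi)\phi .
\]
Multiply by $\chi$, and estimate the commutator and the last term by
\eqref{offS}. The lemma then gives
\[
\norm{\pa_v(\chi\phi)}+(K+1)\norm{\chi\phi}_\cM
\le\norm{(N+4\kappa\pa_v)\chi\phi}\le K\norm{\chi\phi}_\cM+C[U].
\]
Together with \eqref{offS}, this proves \eqref{Nest}.

Since $N(z)-N(z')$ is a first order operator of size $O(|z-z'|)$, the constant
in \eqref{Nest} is locally uniform in $z$. It is therefore uniform on the part
of the strip where $0\le\Im z\le1$. For $j\in\ZZ$, take $U=e^{-ijt}a$, so that
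$N(z)U=e^{-ijt}P(z+ij)a$. On such functions $\Lambda$ acts as $1+j^2+\Delta$,
which lies between $1+\Delta$ and $\ang j^2(1+\Delta)$. This gives \eqref{Pest}
at $z+ij$. Finally $\norm U_{-2k}\le\ang j^{-1}\norm U_{1-2k}$, so for large
$|j|$ this term can be absorbed in \eqref{Nest}.
\end{proof}

Let $\cX_k\subset H^{1-2k}(X)$ be the completion of $\CI_c(Y)$ in the norm
$(\norm a_{1-2k}^2+\norm{P(0)a}^2_{-2k})^{1/2}$. It contains every element of
$H^{2-2k}$ with compact support in $Y$, and it embeds compactly in $H^{-2k}$.
As $P(z)-P(0)$ has order one, $P(z):\cX_k\to H^{-2k}$ is a holomorphic family.
By \eqref{Pest}, for $z$ in the strip it has closed range and
finite-dimensional kernel, and it is injective if $|\Im z|$ is large.

\section{Logification and the radiation field blow-up}\label{sec:blowup}

Following \cite{BVW2}, let $\chi$ be a cutoff near $0$ and put
\[
\vlog=v+\chi(v)\,m\rho\log\rho .
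\]
The manifold $\Mlog$ is $M$ with the smooth structure in which
$(\rho,\vlog,y)$ are coordinates near $S$. The blow-up $[\Mlog;S]$ is obtained
by passing to polar coordinates in $(\rho,\vlog)$, and $\scri^+$ is its new
face over $S_+$. We set
\[
s=\vlog/\rho,\qquad x=\rho\ang s,\qquad\tau=1/s .
\]
Near $S_+$ this agrees with \eqref{s}, and $x$ is a defining function of
$\scri^+$. Near the corner $C_+\cap\scri^+$ we use the coordinates
$(\tau,\vlog,y)$, in which $C_+=\{\tau=0\}$ and $\scri^+=\{\vlog=0\}$.

The vector field $R$ in \eqref{Lzero} satisfies $R\rho=\rho$ and $Rs=0$ near
$S_+$. Thus $R=x\pa_x$ at fixed $s$, and $R=\vlog\pa_\vlog$ at fixed $\tau$. We
write $\pa_s$ for the derivative at fixed $\rho$. Then
\begin{equation}\label{lifts}
\rho\pa_v=\pa_s,\qquad v\pa_v=(s-m\log\rho)\pa_s,\qquad
\rho\pa_\rho=R+m\pa_s-v\pa_v .
\end{equation}
We also let $R_+$ denote $\rho\pa_\rho$ at fixed $\vlog$, which is
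$\tau\pa_\tau$ near the corner.

For a positive function $\mu$, we write $U=\cO(\mu)$ if $|DU|\le C_D\,\mu$ for
every product $D$ of vector fields tangent to the boundary of $[\Mlog;S]$,
including the empty product. Near $\scri^+$ these vector fields are spanned by
$R$, $\ang s\pa_s$ and $\pa_y$. By \eqref{lifts}, expressing each of them
through \eqref{generators} costs at most a factor $\log\rho$. So after
increasing $\kappa$ by one, Propositions \ref{prop:away} and \ref{prop:module}
say that
\begin{equation}\label{conormal}
w=\cO(\rho^{-\kappa}).
\end{equation}

We can now state the theorem in full.

\begin{maintheorem}
Let $(M,g)$ be a non-trapping long-range Lorentzian scattering manifold, and
let $u\in\CmI(M)$ be a forward solution of $\Box_gu=f\in\dCI(M)$. Then
$w=\rho^{-(n-2)/2}u$ is polyhomogeneous on $[\Mlog;S]$. Its index set at $C_+$
is contained in $\Eres$, its index set at $\scri^+$ is contained in $\Escri$,
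and it vanishes to infinite order at all other faces.
\end{maintheorem}

At the corner $C_+\cap\scri^+$ this means that, for arbitrarily large $J$,
\begin{equation}\label{joint}
w=\sum a_{\alpha\beta}(y)\,e_\alpha(\vlog)e'_\beta(\tau)
+\sum e_\alpha(\vlog)\,r_\alpha(\tau,y)+\sum e'_\beta(\tau)\,r'_\beta(\vlog,y)+r .
\end{equation}
The sums are finite and the $a_{\alpha\beta}$ are smooth. Each $e_\alpha$ is a
function $\vlog^j(\log\vlog)^l$ with $(j,l)\in\Escri$, and each $e'_\beta$ is a
function $\tau^z(\log\tau)^k$ with $(z,k)\in\Eres$. The remainders satisfy
$r_\alpha=\cO(\tau^J)$, $r'_\beta=\cO(\vlog^J)$ and $r=\cO(\vlog^J\tau^J)$.
Equivalently, $w$ has an expansion at each of the two faces, uniform up to the
other face, with coefficients that are polyhomogeneous there.

\section{Asymptotic expansions}\label{sec:expansions}

\subsection{Asymptotics at $C_+$ and $C_0$}
We begin in the original smooth structure.

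\begin{lemma}\label{lem:weak}
For every $J$ there is a finite sum such that
\[
w=\sum_{(z,k)\in\Eres^0}\rho^z(\log\rho)^ka_{zk}+\Ow(\rho^J),
\]
where the $a_{zk}$ are distributions on $X$ supported in $\overline{C_+}$.
\end{lemma}

\begin{proof}
Call a function \emph{tame} on a half-plane $\Re z<\beta$ if it is meromorphic
with values in some Sobolev space on $X$, and if in each closed vertical
substrip it has finitely many poles and is polynomially bounded for large
$|\Im z|$. The weak bound on $w$ shows that the Mellin transform
$\hat w(z)=\int\rho^{-z}w\,d\rho/\rho$ is holomorphic and tame on
$\Re z<-\varsigma$.

For any $p\in\NN$, Taylor's formula gives
$L=N+\sum_{j=1}^{p}\rho^jE_j+\rho^{p+1}E$, where the $E_j$ are
translation-invariant and the coefficients of $E$ are bounded with all
derivatives. Let $E_j(z)$ be obtained from $E_j$ as $P(z)$ was from $N$. Then
$P(z)\hat w(z)=h(z)$, where
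\begin{equation}\label{mellin}
h(z)=\widehat{Lw}(z)-\sum_{j=1}^pE_j(z-j)\hat w(z-j)-\widehat{Ew}(z-p-1).
\end{equation}
The first and last terms are holomorphic and tame on $\Re z<p-\varsigma$.

Suppose that $\hat w$ has a tame continuation to $\Re z<\beta$, where
$\beta\ge-\varsigma$. Taking $p$ large, we see that $h$ is tame on
$\Re z<\beta+1$. For large $k$, apply Lemma~\ref{lem:continuation} to
$P(z):\cX_k\to H^{-2k}$ on the strip $-\varsigma-1<\Re z<\beta+1$. Its
hypothesis holds where $\Re z<-\varsigma$ and $|\Im z|$ is large, because there
$\hat w(z)\in\cX_k$ by \eqref{support}. So $\hat w$ continues meromorphically
to $\Re z<\beta+1$, with support in $\overline Y$. The continuation is tame by
Proposition~\ref{prop:fredholm}. By induction, $\hat w$ is tame on every
half-plane.

Let $\nu(z_0)$ be the pole order of $\hat w$ at $z_0$, and let
$\nu'=\max_{j\ge1}\nu(z_0-j)$. By \eqref{mellin},
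$P(z)(z-z_0)^{\nu'}\hat w(z)$ is holomorphic at $z_0$. Hence
$\nu(z_0)\le d(z_0)+\nu'$. Since $\nu=0$ on $\Re z<-\varsigma$, induction shows
that $(z_0,k)\in\Eres^0$ whenever $k<\nu(z_0)$.

If the restriction of $\hat w$ to $C_0$ had a pole, we could choose one, $z_0$,
with least real part. Then $h|_{C_0}$ would be holomorphic at $z_0$, and the
leading Laurent coefficient of $\hat w|_{C_0}$ would contradict
Lemma~\ref{lem:unique}(2). So the polar parts of $\hat w$ are supported in
$\overline{C_+}$.

Finally, for a test function $\psi$ and $c<-\varsigma$,
\[
\ang{w,\psi}=\frac1{2\pi i}\int_{\Re z=c}\ang{\hat w(z),\hat\psi(-z)}\,dz .
\]
If $\psi$ is supported in $|t-T|<1$, then in vertical strips
$\norm{\hat\psi(-z)}_r\le Ce^{-T\Re z}\ang z^{-r}\norm\psi_{\mathcal C^{2r}}$
for every $r\in\NN$. Shift the contour to a line $\Re z=c'\ge J$ that contains
no pole. The residues give the sum, and the new integral is $\Ow(\rho^J)$.
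\end{proof}

\begin{proposition}\label{prop:Cplus}
For every $J$ there are a constant $C$ and a monic polynomial $B$ such that
\begin{align*}
B(R_+)w&=\cO(\rho^J|\vlog|^{-C})\quad\text{on }\{s\ge1\},\\
w&=\cO(\rho^J|\vlog|^{-C})\quad\text{on }\{s\le-1\}.
\end{align*}
The kernel of $B(\tau\pa_\tau)$ is spanned by functions $\tau^z(\log\tau)^k$
with $(z,k)\in\Eres$.
\end{proposition}

\begin{proof}
On each slice $\{\rho\}\times X$, the passage from $v$ to $\vlog$ is a
diffeomorphism of $X$. It depends smoothly on $m\rho\log\rho$ and is the
identity when this parameter vanishes. It therefore preserves weak bounds. By
Taylor's formula it turns a distribution on $X$ into a series in powers of
$m\rho\log\rho$ with distributional coefficients, without enlarging supports.
So Lemma~\ref{lem:weak} holds on $\Mlog$ with $\Eres$ in place of $\Eres^0$.
Apply it with $2J+\kappa$ in place of $J$, and let $B(R_+)$ be the monic
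operator of least order that annihilates the sum.

Let $U=B(R_+)w$ on $\vlog>0$ and $U=w$ on $\vlog<0$. On each of these sets, $U$
is both $\Ow(\rho^{2J+\kappa})$ and $\cO(\rho^{-\kappa})$. Near $S_+$, cut $U$
off to a box of fixed size in the coordinates $(t,\log|\vlog|,y)$. In these
coordinates, for some $k$ and $C$ and for every $r$,
\[
\norm U_{-k}\lesssim\rho^{2J+\kappa}|\vlog|^{-2C},\qquad
\norm U_{r}\lesssim\rho^{-\kappa},
\]
where $\rho$ and $\vlog$ are evaluated at the center of the box. The inequality
$\norm U_r^2\le\norm U_{-k}\norm U_{2r+k}$ and Sobolev embedding give the
claim. Away from $S_+$, use ordinary coordinate boxes on the cylinder instead.
\end{proof}

We make no claim about how $C$ depends on $J$.

\subsection{Expansion at $\scri^+$}
For $p,q\ge1$, let $\mu_{p,q}(s)$ equal $\ang s^{-p}$ for $s\le0$ and
$\ang s^q$ for $s\ge0$.

\begin{lemma}\label{lem:transport}
Let $\mu=\mu_{p,q}$, and suppose that $w=\cO(\mu x^{-q})$ near $\scri^+$. Then
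for every non-integer $b<p$, near $\scri^+$,
\begin{equation}\label{scriexp}
w=\sum_{(j,l)\in\Escri,\ j<b}x^j(\log x)^lc_{jl}(s,y)+\cO(\mu x^b),
\qquad c_{jl}=\cO(\mu).
\end{equation}
\end{lemma}

\begin{proof}
We work on $(0,\infty)_\rho\times\RR_s\times S_+$, and fix a small $\ep>0$. For
non-integer $b$, let $\cA(b,e)$ be the space of functions that are supported in
$x\le\ep$ and have the form
\[
\sum_{0\le j<b}\ \sum_{l\le2j+e}x^j(\log x)^lc_{jl}(s,y)+\cO(\mu x^b),
\qquad c_{jl}=\cO(\mu).
\]
The remainder bound holds automatically for $x\ge1$, because $j<b$.

Let $U=\chi(x)w$, where $\chi$ is supported in $x\le\ep$ and equals $1$ near
$0$. By hypothesis, $U\in\cA(b,0)$ for $b<-q$, and $LU=\cO(\mu x^\infty)$. It
is enough to show that
\[
U\in\cA(b,0)\ \Longrightarrow\ U\in\cA(b'+1,0)
\]
for every non-integer $b'<b$ with $-q-1<b'<p-1$. By Lemma~\ref{lem:form},
\[
\pa_sRU=\rho H,\qquad H=\tfrac14(QU-LU).
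\]

\emph{The right side.} Since $\log\rho=\log x-\log\ang s$, formula
\eqref{lifts} shows that each generator of $\cM^1$ has the form
$V_0+m(\log x)V_1$. Here $V_0$ and $V_1$ are combinations of $R$,
$\ang s\pa_s$ and $\pa_y$ whose coefficients are functions of $s$ of class
$\cO(1)$. Likewise $\rho$ and $v$ have the form $x(c_0(s)+mc_1(s)\log x)$ with
$c_0,c_1=\cO(1)$. So the Taylor series of a coefficient of $Q$ contains only
terms $x^j(\log x)^l$ with $l\le j$. Thus $Q$ adds at most two logarithms beyond
those allowed by the power of $x$, and $H\in\cA(b',2)$.

\emph{Integration in $s$.} At fixed $\rho$, the function $U$ vanishes for
$s\ll0$. So $RU=IH$, where $IH=\rho\int_{-\infty}^sH\,ds'$. For
$-q-1<a<p-1$ we have
\begin{equation}\label{weightint}
\int_{-\infty}^s\mu(s')\ang{s'}^a\,ds'\le C\mu(s)\ang s^{a+1}.
\end{equation}
Since $RI=I(R+1)$ and $\ang s\pa_sI=x$, it follows that $I$ maps
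$\cO(\mu x^{b'})$ to $\cO(\mu x^{b'+1})$. For the terms of the sum, put
$\lambda=\ang{s'}/\ang s$. Then
\[
I\big(x^j(\log x)^lc\big)=x^{j+1}\int_{-\infty}^s
\lambda^j(\log x+\log\lambda)^l\,c(s',y)\,\frac{ds'}{\ang s}.
\]
By \eqref{weightint} with $a$ close to $j$, the integral is a polynomial of
degree at most $l$ in $\log x$, whose coefficients are functions of $(s,y)$ of
class $\cO(\mu)$. Hence $RU\in x\cA(b',2)$.

\emph{Integration in $x$.} At fixed $s$ we have $U=-\int_x^1RU\,dx'/x'$. A term
$x^{j+1}(\log x)^l$ with $l\le2(j+1)$ integrates to terms of the same kind and
a term independent of $x$. The remainder integrates to $\cO(\mu x^{b'+1})$,
plus a term $c(s,y)=\cO(\mu)$ if $b'+1>0$. Thus $U\in\cA(b'+1,0)$.

If $m=0$, none of these three steps produces a logarithm.
\end{proof}

\begin{proposition}\label{prop:scri}
The expansion \eqref{scriexp} holds with $\mu=\mu_{p,\kappa}$ for all $p\ge1$
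and all non-integer $b$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:Cplus} on $s\le-1$ and \eqref{conormal} on $s\ge-1$,
the hypothesis of Lemma~\ref{lem:transport} holds for every $p$, with some $q$
depending on $p$. Taking $b=\frac12$ gives $w=\cO(\ang s^{-p})$ on $s\le0$ for
every $p$. Since $\rho^{-\kappa}=\ang s^\kappa x^{-\kappa}$, the hypothesis now
holds for every $p$ with $q=\kappa$. Apply the lemma again.
\end{proof}

\subsection{The joint expansion}
The last step is a variant of the criterion of Mazzeo and Melrose used in
\cite{BVW2}. In our version, only one of the two expansions has to be uniform.

We first recall a fact about one variable $\xi\in(0,\xi_0]$. Let $A$ be a monic
polynomial with no zero on the line $\Re z=J$. Then $A(\xi\pa_\xi)$ has a right
inverse that preserves $\cO(\xi^J)$, uniformly in any further variables. It is
the composition, over the zeros $z$ of $A$, of the operators
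\[
U\mapsto\xi^z\int_c^\xi\eta^{-z-1}U(\eta)\,d\eta,\qquad
c=\begin{cases}0,&\Re z<J,\\ \xi_0,&\Re z>J.\end{cases}
\]
In particular,
\begin{equation}\label{ode}
A(\xi\pa_\xi)U=\cO(\xi^J)\ \Longrightarrow\
U\in\ker A(\xi\pa_\xi)+\cO(\xi^J).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Near $\overline{C_-}$ there is nothing to prove, by \eqref{support}. In the
interiors of $C_0$ and $C_+$ the theorem follows from
Proposition~\ref{prop:Cplus} and \eqref{ode}. Proposition~\ref{prop:scri}
proves it along $\scri^+$ away from $C_+$, including the rapid vanishing at the
corner with $C_0$. It remains to prove \eqref{joint} on a set
$\{\tau\le1,\ \vlog\le\ep\}$ with $\ep$ small.

Let $J>0$ be neither an integer nor the real part of an exponent that occurs at
$C_+$. Since $\rho=\tau\vlog$, Proposition~\ref{prop:Cplus} provides
$B=B(\tau\pa_\tau)$ and $C\ge0$ with
\[
Bw=\cO(\tau^{2J+\kappa}\vlog^{-C}).
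\]
With $C$ now fixed, take a non-integer $b>2J+C$, and let $A$ be the product of
the factors $\vlog\pa_\vlog-j$ over all $(j,l)\in\Escri$ with $j<b$. By
Proposition~\ref{prop:scri},
\[
Aw=\cO(\tau^{-\kappa}\vlog^{2J+C}).
\]
The function $ABw=BAw$ obeys both bounds, and hence their geometric mean
$\cO(\tau^J\vlog^J)$. Applying the two right inverses, we find
$r=\cO(\tau^J\vlog^J)$ such that $W=w-r$ satisfies $ABW=0$.

Let $\Pi U$ be the element of $\ker A$ with the same Cauchy data as $U$ at
$\vlog=\ep$. Let $\Pi'U$ be the element of $\ker B$ with the same Cauchy data
as $U$ at $\tau=1$. Operators in $\vlog$ commute with operators in $\tau$. So
uniqueness for ordinary differential equations gives first $B(1-\Pi)W=0$ and
then $(1-\Pi')(1-\Pi)W=0$. That is,
\[
w=\Pi W+\Pi'W-\Pi\Pi'W+r .
\]
Here $\Pi W=\sum e_\alpha(\vlog)W_\alpha(\tau,y)$, where the $W_\alpha$ are
linear combinations of the Cauchy data of $W$ at $\vlog=\ep$. Hence
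$BW_\alpha=\cO(\tau^J)$, and \eqref{ode} gives
$W_\alpha\in\ker B+\cO(\tau^J)$. The same argument, with the variables
exchanged, applies to $\Pi'W$. Finally, $\Pi\Pi'W$ is a combination of the
products $e_\alpha e'_\beta$ with coefficients smooth in $y$. This proves
\eqref{joint}.
\end{proof}

\end{document}
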